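# A short proof that a torsion-free abelian group is determined by its rational group field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin and Wang proved that a torsion-free abelian group $G$ is determined up to isomorphism by the fraction field of $\mathbb Q[G]$. The hard step is that the multiplicative group of this field is free modulo monomials. Their proof of this step follows the splitting of irreducible polynomials up a Puiseux tower, and then adjoins variables by transfinite induction. We replace both arguments by computing the kernel of one homomorphism, $f\mapsto(\sigma_i f/f)_i$, where $\sigma_i$ rescales the $i$-th variable. The resulting proof of the full theorem takes about a page.

## 1. The theorem and its history

Let $k$ be a field and $G$ a torsion-free abelian group, written additively. The group algebra $k[G]$ has the basis $X^G=\{X^g:g\in G\}$, with $X^gX^h=X^{g+h}$. It is a domain, since each finite subset lies in a Laurent polynomial ring. We write $k(G)$ for its fraction field. Throughout, "free" means free abelian.

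**Theorem.** *Let $k$ be a field of characteristic zero, and let $G,H$ be torsion-free abelian groups of any cardinality. Then $k(G)$ and $k(H)$ are isomorphic over $k$ if and only if $G\cong H$. In particular, since every field isomorphism fixes $\mathbb Q$,*
$$\mathbb Q(G)\cong\mathbb Q(H)\iff G\cong H .$$

The Theorem rests on the following statement, which we also prove in full.

**Proposition.** *If $k$ has characteristic zero and $G$ is torsion-free abelian, then $k(G)^\times/k^\times X^G$ is free.*

**Previous results.** Bastos and Viswanathan [1] showed that $\mathbb Q(G)$ is purely transcendental over $\mathbb Q$ exactly when $G$ is free. Rickard [7] asked whether $\mathbb Q(G)$ always determines $G$. Ho, Knight and Miller [3] treated groups of finite rank.

Lin and Wang settled Rickard's question in [4, Theorem 1.1]. They prove the Proposition, tracing the freeness phenomenon to May [6], and then intersect the two groups of monomials. Their sequel [5] extends the theorem to torsion-free nilpotent groups and to all base fields of characteristic zero. It uses the Proposition as an ingredient and includes a proof of it for self-containment in its Section 9. I have not seen that section, and the comparisons below are with [4], the simplest earlier proof known to me.

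**What is new.** The statements are known. The contribution is the proof of the Proposition in Section 3. It treats all variables at once and never examines how an irreducible polynomial factors in a larger ring. Instead, it embeds each step of a countable filtration in a visibly free group by an explicit formula.

Filtering by factorial denominators is taken from [4], where it is done in one variable. The expression $\sigma f/f$ is the classical one from Kummer theory and Hilbert's Theorem 90. The deduction of the Theorem in Section 4 is Lin and Wang's intersection argument, shortened by working modulo constants.

## 2. Textbook facts

We use three standard facts. The proof in [4] also relies on (A), on (C), and on the one-variable case of (B).

**(A)** *A subgroup of a free group is free* [2, Theorem 14.5]. *If $S\le T$ are abelian groups and $T/S$ is free, then $S$ has a free complement in $T$.*

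We recall the proofs. For the first assertion, well-order a basis of the ambient group. For each index $\alpha$ that occurs as the top index of a nonzero element of the subgroup, choose such an element with the least positive $\alpha$-th coordinate. The chosen elements are independent, because their top indices differ. They generate the subgroup, because subtracting a suitable multiple of one of them cancels the top term of any nonzero element. For the second assertion, lift a basis of $T/S$.

**(B)** *A polynomial ring over $k$, in any set of variables, has unique factorization and has unit group $k^\times$.* Hence, if $E$ is its fraction field, $E^\times/k^\times$ is free. Also, the numerator and denominator of a nonzero fraction in lowest terms are unique up to constant factors.

**(C)** *Any two transcendence bases of a field extension have the same cardinality.*

## 3. Proof of the Proposition

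The group $k(G)^\times/k^\times X^G$ embeds in the corresponding group for the algebraic closure $\bar k$. Indeed, if $a=cX^gb$ with $a,b\in k[G]$ nonzero and $c\in\bar k$, comparing coefficients gives $c\in k$. By (A) we may therefore assume that $k$ is algebraically closed, and regard the complex algebraic numbers as a subfield of $k$.

**The filtration.** Define homomorphisms $\varepsilon_n:\mathbb Q\to k^\times$ by
$$\varepsilon_0(q)=2^q,\qquad \varepsilon_n(q)=\exp\bigl(2\pi\sqrt{-1}\;n!\,q\bigr)\quad(n\ge1).$$
Their kernels are $0$ and $\frac1{n!}\mathbb Z$ respectively. Choose a basis of $G\otimes\mathbb Q$, indexed by a set $I$. Each $g\in G$ is determined by its coordinates $g_i\in\mathbb Q$, almost all of which vanish. Put
$$G_n=\{g\in G:\varepsilon_n(g_i)=1\text{ for all }i\in I\},\qquad W_n=k(G_n)^\times X^G .$$

Each $G_n$ is free by (A), being a subgroup of $\bigoplus_I\ker\varepsilon_n$. The $G_n$ increase from $G_0=0$ and have union $G$. So the $W_n$ increase from $W_0=k^\times X^G$ and have union $k(G)^\times$.

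It suffices to show that each $W_{n+1}/W_n$ is free. For then (A) gives $W_{n+1}=W_n\times P_n$ with $P_n$ free, and $k(G)^\times/W_0\cong\bigoplus_{n\ge0}P_n$.

**The homomorphism.** Fix $n\ge0$. Let $R$ be the polynomial ring over $k$ in the variables $X^e$, where $e$ runs over a basis of $G_{n+1}$. Its fraction field is $E=k(G_{n+1})$. For $i\in I$, let $\sigma_i$ be the $k$-automorphism of $k(G)$ given by
$$\sigma_i(X^g)=\varepsilon_n(g_i)\,X^g .$$
It multiplies each monomial by a nonzero constant, so it restricts to automorphisms of $R$ and $E$. It follows that $\sigma_if/f\in E^\times$ for every $f\in W_{n+1}=E^\times X^G$.

A given $f$ involves only finitely many exponents, so almost all $\sigma_i$ fix it. We thus have a homomorphism
$$\delta:W_{n+1}\longrightarrow\bigoplus_{i\in I}E^\times/k^\times,\qquad f\longmapsto\Bigl(\frac{\sigma_if}{f}\Bigr)_{i\in I}.$$
Its target is free by (B). By (A), it remains to show that $\ker\delta=W_n$.

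**The kernel.** Each $\sigma_i$ fixes $k(G_n)$ pointwise and rescales monomials, so $W_n\subseteq\ker\delta$.

Conversely, let $f\in\ker\delta$, and write $f$ as a monomial times $a/b$, with $a,b\in R$ coprime. For each $i$ there is $c_i\in k^\times$ with
$$\frac{\sigma_ia}{\sigma_ib}=\frac{c_i\,a}{b}.$$
Both fractions are in lowest terms, so $\sigma_ia\in k^\times a$ and $\sigma_ib\in k^\times b$ by (B).

Hence, if $X^g$ and $X^h$ both occur in $a$, then $\varepsilon_n(g_i)=\varepsilon_n(h_i)$ for all $i$, which says that $g-h\in G_n$. So $a$ is a monomial times a nonzero element of $k[G_n]$, and $a\in W_n$. The same holds for $b$. Therefore $f\in W_n$. ∎

## 4. Proof of the Theorem

A group isomorphism $G\cong H$ clearly induces a $k$-isomorphism $k(G)\cong k(H)$.

Conversely, use a given $k$-isomorphism to identify $k(G)$ and $k(H)$ with one field $K$, and put $U=K^\times/k^\times$. Sending a group element to the class of its monomial embeds both $G$ and $H$ in $U$. Regard them as subgroups of $U$, and let $M=G\cap H$.

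The group $G/M$ embeds in $U/H$, and $H/M$ embeds in $U/G$. Both $U/H$ and $U/G$ are free by the Proposition. So (A) gives
$$G=M\oplus A,\qquad H=M\oplus B,\qquad\text{with $A$ and $B$ free.}$$

Let $F$ be the subfield of $K$ generated by the preimage of $M$ in $K^\times$. Viewed in $k(G)$, this preimage is $k^\times X^M$, so $F=k(M)$. Now $k[G]$ is the Laurent polynomial ring over $k[M]$ in the variables $X^e$, where $e$ runs over a basis of $A$. These variables therefore form a transcendence basis of $K$ over $F$.

The definition of $F$ is symmetric in $G$ and $H$, so a basis of $B$ also yields a transcendence basis of $K$ over $F$. By (C), the free groups $A$ and $B$ have the same rank. Hence $A\cong B$, and $G\cong H$. ∎

## 5. Comparison with the proof of Lin and Wang

| Step in [4] | In this paper |
|---|---|
| Lemma 3.1, on the one-variable Puiseux field: square-freeness of $p(Y^d)$, coprimality after substitution, matching of irreducibles between levels, a change of basis, and injectivity of each level in the limit | Replaced by the computation of $\ker\delta$, which uses only uniqueness of lowest terms |
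| Proposition 4.4, a transfinite induction over a basis of $G\otimes\mathbb Q$ with a changing coefficient field | Not needed: one chain indexed by $n=0,1,2,\dots$ serves for every rank |
| Lemma 4.3, passage to the group field of an overgroup | Not needed: the group $G$ is never enlarged, and the constants are extended by comparing one coefficient |
| Lemma 2.1, the rank–transcendence formula for an arbitrary subgroup | Not needed: the only extension considered is a rational function field |
| Theorem 5.1, construction of two subgroups, an isomorphism between them, and an identification of their fields | One subgroup $G\cap H$ of $K^\times/k^\times$ and one subfield $F$ |

The smallest interesting case shows the mechanism. Take $G=\mathbb Q$, $n=1$ and $s=X^{1/2}$. On $k(s)^\times$, the map $\delta$ sends $f(s)$ to $f(-s)/f(s)$ modulo constants. This ratio is constant exactly when $f$ is even or odd, that is, when $f$ is a monomial times a rational function of $s^2$.

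Characteristic zero is used only to obtain the characters $\varepsilon_n$. It cannot be dropped from the Proposition, as noted in [4, Remark 4.6]. In characteristic $p$, with $G=\mathbb Q$, the identity $X-1=(X^{1/p^m}-1)^{p^m}$ exhibits a nontrivial class divisible by every power of $p$.

## References

[1] G. G. Bastos and T. M. Viswanathan, *Torsion-free abelian groups, valuations and twisted group rings*, Canad. Math. Bull. **31** (1988), 139–146.

[2] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

[3] M.-C. Ho, J. Knight and R. Miller, *Torsion-free abelian groups of finite rank and fields of finite transcendence degree*, arXiv:2403.02488 (2024).

[4] J. Lin and X. Wang, *Reconstruction of torsion-free abelian groups from rational group fields*, arXiv:2608.10381 (2026).

[5] J. Lin and X. Wang, *Reconstruction of the torsion free nilpotent group from its division ring of the rational group algebra*, arXiv:2610.34116 (2026).

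[6] W. May, *Multiplicative groups of fields*, Proc. London Math. Soc. (3) **24** (1972), 295–306.

[7] J. Rickard, *The field of fractions of the rational group algebra of a torsion free abelian group*, MathOverflow question 259117 (2017).
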